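# A short proof of the endpoint capacity theorem for de Rham measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arcozzi proved that the measure attached to a fractional linear de Rham system is carried by a set of zero dyadic Riesz capacity, at the upper endpoint of Okamura's dimension estimate. We give a short proof from the definition of capacity. The carrier is the set where the measure's own potential is infinite. It has zero capacity by truncation, and full measure by one calculus inequality and Fatou's lemma. The proof uses no stopping times, martingale convergence, Hausdorff measure or comparison with classical capacities.

## 1. The theorem

### Setting

Let $F_0,F_1:[0,1]\to[0,1]$ be strictly increasing fractional linear maps with
$$F_0(0)=0,\qquad F_0(1)=F_1(0),\qquad F_1(1)=1 .$$
These are conditions (A1) and (A2) of [1]. Put $\gamma=1/F_0(1)>1$, $\lambda=1/F_0'(0)>0$ and $q=(\gamma-1)/F_1'(1)>0$. Then $F_0$ and $F_1$ have matrices
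$$A_0=\begin{pmatrix}1&0\\ \gamma-\lambda&\lambda\end{pmatrix},\qquad A_1=\begin{pmatrix}q-1&1\\ q-\gamma&\gamma\end{pmatrix}.$$
Define
$$r_0=\frac{\gamma-\lambda}{\lambda-1},\qquad r_1=q-\gamma,\qquad \alpha=\min\{0,r_0,r_1\},\qquad \beta=\max\{0,r_0,r_1\},$$
with $r_0=+\infty$ if $\lambda=1$. The *trapping condition* (AA3) is $\alpha\ge-1$. Since $r_0+1=(\gamma-1)/(\lambda-1)$ for $\lambda\neq1$, it says that
$$\lambda\ge1\quad\text{and}\quad q\ge\gamma-1. \tag{1}$$
Let $p(y)=(y+1)/(y+\gamma)$, with $p(\infty)=1$. Let $s(u)=-u\log u-(1-u)\log(1-u)$ be the entropy function, and set
$$\theta_1=\max_{y\in[\alpha,\beta]}s(p(y))\le\log2 .$$

Let $f$ be the increasing, left-continuous solution of the de Rham system
$$f\Big(\frac{x+j}{2}\Big)=F_j(f(x))\quad(j=0,1),\qquad f(0)=0,\quad f(1)=1, \tag{2}$$
and let $\mu_f$ be the probability measure with $\mu_f([0,x))=f(x)$. For completeness, we construct $f$ in the Appendix.

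Let $\Omega=\{0,1\}^{\mathbb N}$, with coding map $\Lambda(\zeta)=\sum_{n\ge1}\zeta_n2^{-n}$. A finite binary word $w$, possibly empty, has length $|w|$. It determines a cylinder $[w]\subseteq\Omega$ and a dyadic interval $I_w\subseteq[0,1)$, closed on the left and open on the right. We write $\preceq$ for "is a prefix of", $\zeta|n$ for the prefix of $\zeta$ of length $n$, and $I_n(x)$ for the dyadic interval of length $2^{-n}$ containing $x$.

For $d\ge0$, the dyadic Riesz capacity of $E\subseteq\Omega$ is
$$\operatorname{Cap}_d(E)=\inf\Big\{\sum_w2^{d|w|}h(w)^2:\ h\ge0,\ \ \sum_{w\preceq\zeta}2^{d|w|}h(w)\ge1\ \text{ for all }\zeta\in E\Big\}.$$

The following is the main theorem of [1] (Theorem 1.3 there), with the carrier made explicit.

**Theorem.** *Assume* (A1), (A2) *and* (AA3), *and let $d=\theta_1/\log2$. Then the Borel set*
$$K=\Big\{x\in[0,1):\ \sum_{n\ge0}2^{dn}\mu_f(I_n(x))=\infty\Big\}$$
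*satisfies $\mu_f(K)=1$ and $\operatorname{Cap}_d(\Lambda^{-1}K)=0$.*

### Previous work

For strict contractions $F_0,F_1$, Okamura [7] proved that $\mu_f$ is carried by a set of Hausdorff dimension at most $d$. Recently he computed $\dim_H\mu_f$ exactly when $F_0',F_1'\le1$ [8]. A dimension formula gives a carrier of zero capacity when $\dim_H\mu_f<d$. It does not decide the case $\dim_H\mu_f=d$, which occurs already for affine $F_j$.

The only previous proof of the endpoint statement that I know is Arcozzi's [1, §2.4]. It starts from Okamura's entropy bound and proceeds as follows.

1. It takes the Doob decomposition of $-\log\mu_f(I_n(x))$.
2. A stopping time and the martingale convergence theorem show that the martingale part does not tend to $+\infty$.
3. A second family of stopping times covers a set of full measure by countably many sets of finite $\mathcal H^d$-measure.
4. It invokes the theorem that such sets have zero classical Riesz capacity.
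5. It returns to the tree by the comparison theorem for classical and dyadic capacities [2, 4].
6. It treats $d=1$ separately, using the value of the capacity of the whole tree.

### What is new

We replace these six steps by two short lemmas about the potential of a measure. Lemma 1 is the tree version of the classical fact that a potential is finite outside a set of zero capacity (see [6]). Lemma 2 is the new step: an explicit function of the potential decreases in mean, and this forces the potential to be infinite almost everywhere.

Lemma 3 is Okamura's entropy bound [7, Lemmas 2.1 and 3.1], which [1] quotes. We reprove it by his computation in the whole range (1), so no result of [1] or [7] is assumed. Beyond calculus, we use only Fatou's lemma and termwise integration of nonnegative series.

## 2. Proof of the theorem

Fix $0\le d\le1$. For a finite Borel measure $\nu$ on $\Omega$, a word $w$ and a point $\zeta\in\Omega$, put
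$$X(w)=2^{d|w|}\nu[w],\qquad V(w)=\sum_{v\preceq w}X(v),\qquad V(\zeta)=\sum_{v\preceq\zeta}X(v).$$
The function $V$ on $\Omega$ is the *potential* of $\nu$.

**Lemma 1.** *For every finite measure $\nu$, we have $\operatorname{Cap}_d\{\zeta:V(\zeta)=\infty\}=0$.*

*Proof.* Fix $t>0$, and let
$$\Delta(w)=\min\{V(w),t\}-\min\{V(w)-X(w),t\}$$
be the increment of the truncated potential at $w$. Then $0\le\Delta\le X$ and $\sum_{w\preceq\zeta}\Delta(w)=\min\{V(\zeta),t\}$. So $h(w)=2^{-d|w|}\Delta(w)/t$ is admissible for $\{V=\infty\}$, and $h(w)\le\nu[w]/t$. Therefore
$$\sum_w2^{d|w|}h(w)^2\le\frac1{t^2}\sum_w\nu[w]\,\Delta(w)=\frac1{t^2}\int\min\{V,t\}\,d\nu\le\frac{\nu(\Omega)}t .$$
Let $t\to\infty$. ∎

**Lemma 2.** *Let $\nu$ be a probability measure such that, for every word $w$,*
$$\nu[w]>0\quad\text{and}\quad s\big(\nu[w0]/\nu[w]\big)\le d\log2. \tag{3}$$
*Then $V=\infty$ $\nu$-almost everywhere.*

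*Proof.* Define
$$\Psi(w)=\frac{2+\log\big(V(w)/X(w)\big)}{V(w)} .$$
This is positive because $V\ge X$, and it equals $2$ at the empty word.

Fix $w$ and put $\pi_j=\nu[wj]/\nu[w]$. Then $X(wj)=2^d\pi_jX(w)$, so
$$V(wj)\ge V(w)\ge X(w)\ge X(wj)/2 .$$
For $x>0$, the function $u\mapsto(2+\log(u/x))/u$ has derivative $-(1+\log(u/x))/u^2$, so it decreases for $u\ge x/2$. Taking $x=X(wj)$ gives
$$\Psi(wj)\le\frac{2+\log\big(V(w)/X(wj)\big)}{V(w)}=\Psi(w)-\frac{\log(2^d\pi_j)}{V(w)} .$$
Average over $j$ and use (3):
$$\pi_0\Psi(w0)+\pi_1\Psi(w1)\le\Psi(w)+\frac{s(\pi_0)-d\log2}{V(w)}\le\Psi(w).$$
Multiply by $\nu[w]$ and sum over the words of a given length. By induction,
$$\int\Psi(\zeta|n)\,d\nu(\zeta)\le2\qquad\text{for all }n .$$

If $V(\zeta)<\infty$, then $X(\zeta|n)\to0$ while $1\le V(\zeta|n)\le V(\zeta)$, so $\Psi(\zeta|n)\to\infty$. By Fatou's lemma, such $\zeta$ form a $\nu$-null set. ∎

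**Lemma 3** (Okamura). *For every word $w$, we have $\mu_f(I_w)>0$ and $s\big(\mu_f(I_{w0})/\mu_f(I_w)\big)\le\theta_1$.*

*Proof.* For $w=w_1\dots w_n$, let $F_w=F_{w_1}\circ\dots\circ F_{w_n}$. Iterating (2) gives $\mu_f(I_w)=F_w(1)-F_w(0)>0$.

The map $F_w$ has no pole in $[0,1]$. So the bottom row of its matrix $A_{w_1}\cdots A_{w_n}$ is a nonzero multiple of $(y_w,1)$ for some $y_w>-1$. Then $F_w(x)-F_w(0)$ is a constant multiple of $x/(1+y_wx)$, and
$$\frac{\mu_f(I_{w0})}{\mu_f(I_w)}=\frac{F_w(1/\gamma)-F_w(0)}{F_w(1)-F_w(0)}=p(y_w)\in(0,1). \tag{4}$$

It remains to show that $y_w\in[\alpha,\beta]$. For the empty word, $y_w=0$. Suppose $y=y_w\in[\alpha,\beta]$. Multiplying the row $(y,1)$ by $A_0$ and by $A_1$ gives
$$y_{w0}=\frac{y+\gamma-\lambda}{\lambda},\qquad y_{w1}=\frac{(q-1)y+q-\gamma}{y+\gamma}=(1-p(y))\,y+p(y)\,r_1. \tag{5}$$
Thus $y_{w1}$ lies between $y$ and $r_1$. If $\lambda>1$, then $y_{w0}=\lambda^{-1}y+(1-\lambda^{-1})r_0$ lies between $y$ and $r_0$. If $\lambda=1$, then $y_{w0}>y$ and $\beta=\infty$. So $y_{w0},y_{w1}\in[\alpha,\beta]$, and the claim follows by induction. ∎

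**Proof of the Theorem.** Map each $x\in[0,1)$ to its binary expansion that does not end in $111\dots$, and let $\nu$ be the image of $\mu_f$. Then $\nu[w]=\mu_f(I_w)$, and $K$ is the preimage of $\{V=\infty\}$. Lemmas 3 and 2 give $\mu_f(K)=1$.

Every point of $\Lambda^{-1}K$ either lies in $\{V=\infty\}$ or is one of the countably many sequences $\zeta^1,\zeta^2,\dots$ that end in $111\dots$. A potential is infinite at each atom of its measure. Hence the finite measure $\nu+\sum_k2^{-k}\delta_{\zeta^k}$ has infinite potential on all of $\Lambda^{-1}K$. Lemma 1, applied to this measure, gives $\operatorname{Cap}_d(\Lambda^{-1}K)=0$. ∎

## 3. Complements

Nothing in this section is needed for the Theorem.

### Where $\Psi$ comes from

Under (3), $\log X$ has nonnegative drift and its upward steps are at most $\log2$. Such a process cannot tend to $-\infty$. The same phenomenon underlies the martingale lemma of [1], where it is proved by stopping at a fixed level. The identity
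$$\Psi=\int_V^\infty\big(1+\log(t/X)\big)\frac{dt}{t^2}$$
shows that $\Psi$ averages over all levels at once, in the manner of the Azéma–Yor martingales [3]. We measure the levels by the potential $V$ rather than by a running maximum. This removes the need for a convergence theorem, because $V<\infty$ already forces $X\to0$. It also gives exactly the conclusion that Lemma 1 requires.

### Zero Hausdorff measure

For $d<1$, the proof in [1] produces along the way a carrier of $\sigma$-finite $\mathcal H^d$-measure. This information is not lost in our approach: Lemma 2 yields a carrier of $\mathcal H^d$-measure zero. For Bernoulli measures this is a known consequence of the law of the iterated logarithm; see [5, Proposition 2.1].

**Proposition.** *In the Theorem, suppose $d<1$. Then*
$$K'=\Big\{x\in[0,1):\ \sup_n2^{dn}\mu_f(I_n(x))=\infty\Big\}\subseteq K$$
*satisfies $\mu_f(K')=1$ and $\mathcal H^d(K')=0$.*

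*Proof.* We keep the notation $\nu,X,V,\pi_j$. Since $0\in[\alpha,\beta]$, we have $\theta_1\ge s(1/\gamma)>0$. Choose $a\in(0,\frac12)$ with $s(a)=\theta_1$. The strict weighted AM–GM inequality gives
$$a^2+(1-a)^2>a^a(1-a)^{1-a}=2^{-d},$$
so $2^d(a^2+(1-a)^2)=1+\varepsilon$ for some $\varepsilon>0$. By (3), $\pi_0\notin(a,1-a)$, and hence
$$\sum_{j=0,1}\nu[wj]X(wj)=2^d(\pi_0^2+\pi_1^2)\,\nu[w]X(w)\ge(1+\varepsilon)\,\nu[w]X(w). \tag{6}$$

Fix $t>1$. Let $T_N$ be the set of words $w$ with $|w|\le N$ and $X(v)\le t$ for all $v\preceq w$. Let $L_N$ be the set of words $wj\notin T_N$ with $w\in T_N$. The cylinders of $L_N$ are disjoint, and $X\le2t$ on $L_N$. Summing (6) over $T_N$ and cancelling common terms gives
$$\varepsilon\sum_{w\in T_N}\nu[w]X(w)\le\sum_{w\in L_N}\nu[w]X(w)\le2t .$$
Letting $N\to\infty$, we see that the integral of $V$ over $\{\zeta:\sup_nX(\zeta|n)\le t\}$ is at most $2t/\varepsilon$. By Lemma 2 this set is $\nu$-null. As $t$ is arbitrary, $\mu_f(K')=1$.

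The maximal intervals $I_w$ with $X(w)>t$ are disjoint and cover $K'$. Each satisfies $|I_w|^d<\mu_f(I_w)/t$. So their lengths are at most $t^{-1/d}$, and $\sum|I_w|^d\le1/t$. Letting $t\to\infty$ gives $\mathcal H^d(K')=0$. ∎

The restriction $d<1$ cannot be dropped, since $(\lambda,\gamma,q)=(2,2,2)$ gives Lebesgue measure.

## Appendix. The solution $f$

Under (1), the system (2) has a unique solution $f:[0,1]\to[0,1]$, and it is continuous and strictly increasing. This is known [1, Theorem 1.1(i)]. Here is a direct argument.

Let $J_w=F_w([0,1])$. This nondegenerate interval is the union of a left part $J_{w0}$ and a right part $J_{w1}$, which share one endpoint. We claim that $|J_{\zeta|n}|\to0$ for every $\zeta\in\Omega$.

The second equality in (4) and the formulas (5) concern only the maps $F_w$. They give $|J_{w0}|=p(y_w)|J_w|$ and $1+y_{w0}>(\gamma-1)/\lambda$. Hence $p(y_{w0})>1/(1+\lambda)$, and
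$$|J_{w01}|\le\frac{\lambda}{1+\lambda}\,|J_{w0}| .$$
This proves the claim when $\zeta$ contains $01$ infinitely often.

Otherwise $\zeta$ is eventually constant. By (1),
$$F_0(x)=\frac{x}{\gamma x+\lambda(1-x)}<x\qquad(0<x\le1),$$
$$1-F_1(x)=\frac{(\gamma-1)(1-x)}{qx+\gamma(1-x)}<1-x\qquad(0\le x<1).$$
So $F_0^n(1)\to0$ and $F_1^n(0)\to1$, and the claim follows from the continuity of each $F_w$.

Let $\phi(\zeta)$ be the single point of $\bigcap_nJ_{\zeta|n}$. The map $\phi$ is continuous and is nondecreasing in the lexicographic order. It sends $000\dots$ to $0$ and $111\dots$ to $1$, and it satisfies
$$\phi(j\zeta)=F_j(\phi(\zeta)),\qquad\phi(w0111\dots)=F_w(1/\gamma)=\phi(w1000\dots).$$
Hence $\phi=f\circ\Lambda$ for a continuous nondecreasing solution $f$ of (2). It is strictly increasing because it increases by $|J_w|>0$ across each $I_w$. Finally, any solution satisfies $f(\Lambda\zeta)\in J_{\zeta|n}$ for all $n$, which gives uniqueness.
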